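# Perfect matchings and spanning trees of rectilinear regions are $p$-adically analytic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohn proved that the number of perfect matchings of the $2N\times 2N$ grid, divided by $2^N$, depends 2-adically continuously on $N$. His proof rests on Kasteleyn's product formula. We show that the phenomenon does not require a product formula. Let $R_N$ be any union of rectangles in $\mathbb Z^2$ whose sides are at positions affine in $N$; holes and slits are allowed. Along arithmetic progressions, and for large $N$, the number of perfect matchings of $R_N$ is a power of 2 times a 2-adic analytic function of $N$. The only restriction is that $N$ stay 2-adically away from finitely many rational points. The exponent is linear, and is read off from the closed trajectories of a billiard.

The same holds for spanning trees of regions without holes. It also holds at odd primes, for weighted matchings and for values of the characteristic polynomial. In particular the theorem applies to the odd square with a central unit hole, for which no product formula is expected. For that graph we also give an explicit sum of products and a congruence modulo every odd prime.

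## Introduction

The number of perfect matchings of the $2N\times2N$ grid is $2^N$ times the square of an odd integer (see [3], [6], [8]). Cohn [5] discovered that this odd integer is a uniformly continuous function of $N$ in the 2-adic metric. He deduced this from Kasteleyn's product formula [7]. Propp [9] has since conjectured similar behavior in other tiling problems.

Let $H_N$ be the $(2N+1)\times(2N+1)$ grid with its central vertex removed. Ciucu [4] found product formulas for all the non-trivial symmetry classes of its perfect matchings. For the total number he tabulated $\mathrm M(H_N)=2^Na_N^2$ up to $N=12$, and observed that the prime factors are too large for a product formula to be plausible. Yet his values $a_1,\dots,a_{12}$, reduced modulo 16, are
$$1,\ 7,\ 1,\ 9,\ 1,\ 15,\ 1,\ 1,\ 1,\ 7,\ 1,\ 9,$$
which start to repeat after eight terms. This suggests that Cohn's phenomenon survives the loss of the product formula.

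We prove that it does, for every family of rectilinear regions that grows linearly (Theorem 2.1). We obtain analyticity, which is stronger than continuity. To our knowledge no statement of this kind was known for a family of growing regions without a product formula. The theorem also explains the role of the prime 2: if horizontal edges are given weight $z$, the analogous statement holds at each odd prime dividing $1+z^2$.

The idea is that, modulo such a prime, the Kasteleyn operator becomes the discrete wave operator, whose solutions travel along billiard trajectories. Billiards were used by Tomei and Vieira [11] to describe the kernel of the adjacency matrix of a rectangle. Barkley and Liu [2] used them to describe the kernel modulo 2, and to bound from below the power of 2 dividing the number of matchings. We work to all orders in $p$. We reduce the count to a block Toeplitz determinant and diagonalize its symbol along the trajectories. The remaining factor is a convergent $p$-adic Fredholm determinant. This scheme is modeled on Widom's treatment of complex block Toeplitz determinants [12], and its $p$-adic ingredients go back to Amice [1] and Serre [10].

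Section 1 contains the determinant lemma and Section 2 the main theorem. Section 3 computes the exponent and treats examples. Section 4 gives two exact results on $\mathrm M(H_N)$, and Section 5 lists what remains open.

## 1. A determinant lemma for Toeplitz matrices with $p$-adic analytic entries

Fix a prime $p$. Let $F=\mathbb Q_p(i)$, and let $\mathcal O$ be its ring of integers. Absolute values in Sections 1–3 are $p$-adic, with $|p|=1/p$. The letter $n$ denotes a large integer in a fixed arithmetic progression.

Call a function of $n$ and finitely many other integer variables *regular* if, for some $q\ge1$, the following holds on each residue class modulo $q$. When each variable is written as $r+qm$, the function is a power series in the $m$'s, over $F$, whose coefficients tend to zero.

Such series form a Banach algebra, the norm being the largest absolute value of a coefficient. After multiplying $q$ by $p^2$, we may assume that the coefficients in degree $d$ are $O(p^{-2d})$. Periodic functions are regular. Regularity is preserved by sums, products and integer affine substitutions. We need three further facts.

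**(R1)** *If $u$ is regular and bounded away from zero, then $|u|$ is periodic and $1/u$ is regular.* Indeed, by compactness of $\mathbb Z_p$ we can enlarge $q$ so that on each class $u=u_0(1+p^2g)$, with $u_0$ constant and $\|g\|\le1$.

**(R2)** *If $u$ is regular and $|u|=1$, then $u^l$ is regular in $l$ and the variables of $u$. So are the entries of $U^l$, for a fixed $U\in GL_k(\mathcal O)$.* Some power of $u_0$, or of $U$, is congruent to 1 modulo $p^2$, and the binomial series then converges.

**(R3)** *Summing a regular function over one variable, between affine limits, gives a regular function.* By Faulhaber's formula and the von Staudt–Clausen theorem, the polynomial $\sum_{0\le m<l}m^d$ in $l$ has norm at most $p(d+1)$. So we may sum term by term.

Let $\Lambda$ be the set of Laurent series $\phi=\sum_k\phi_k(n)x^k$ with regular coefficients for which there is a constant $w$ such that

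- $\phi_k=0$ for $k<-w$, and
- $\phi_k(n)$ agrees for $k>w$ with a regular function of $(n,k)$.

By (R3), $\Lambda$ is a ring. By a *unit* we mean a series $x^k\psi$, where $\psi$ and $1/\psi$ are power series belonging to $\Lambda$. Its *leading coefficient* is $\psi_0(n)$.

Let $n'$ be $n$ minus a constant. We consider sequences of square matrices, one for each $n$. Their rows and columns are indexed by a fixed number of *pieces*, each a copy of $\{0,\dots,n'-1\}$, together with a fixed finite set of *extra* indices.

Such a sequence is *smooth* if, after a fixed number of indices at both ends of each piece are declared extra, every block is a regular function of $n$ and of the positions in the pieces involved. For a square matrix $\phi$ over $\Lambda$ indexed by the pieces, let $T(\phi)$ have the Toeplitz block $\big((\phi_{IJ})_{a-b}\big)_{a,b}$ in position $(I,J)$, and zeros in the extra rows and columns. We say that $S$ has *symbol* $\phi$ if $S-T(\phi)$ is smooth.

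**Lemma 1.1.** *Suppose $S$ has symbol $\phi$. Suppose $\phi$ can be reduced to the identity by operations on rows and columns of three kinds: permuting them, adding a $\Lambda$-multiple of one to another, and dividing one by a unit. Let $c(n)$ be the product of the leading coefficients of the units used. Then*
$$\det S=c(n)^{n'}g(n)$$
*for all large $n$, with $g$ regular.*

*Proof.* We first show that symbols multiply. Let $C$ and $C'$ be smooth. An entry of $T(\phi)C$, $CT(\phi)$ or $CC'$ consists of boundedly many regular terms and of sums as in (R3). So these three matrices are smooth. For $\phi,\psi\in\Lambda$, the $(a,b)$ entry of $T(\phi\psi)-T(\phi)T(\psi)$ is
$$\sum_{k<0\ \text{or}\ k\ge n'}\phi_{a-k}\psi_{k-b}.$$
This has boundedly many nonzero terms, and it vanishes unless $b$ is near $0$ or $a$ is near $n'$. Hence this matrix is smooth too.

Next we perform the given operations on $S$ itself, by multiplying it by matrices with the corresponding symbols. For the first two kinds we use block permutation matrices and block unitriangular matrices. To divide by $x^k\psi$ we use $Z^{-k}T(1/\psi)$ on the piece concerned, where $Z$ is the cyclic shift. Since $T(1/\psi)$ is triangular, this matrix has determinant $\pm\psi_0^{-n'}$. All signs are periodic in $n$, and the final product has symbol 1. Therefore
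$$\det S=\pm\, c(n)^{n'}\det(1+C)$$
with $C$ smooth.

It remains to show that $\det(1+C)$ is regular. Choose a modulus $q$ for which the coefficients of all blocks of $C$ decay like $p^{-2d}$, and write $n=n_0+q\nu$. Consider the following vectors $e_\alpha$:

- the standard basis vectors of the extra indices, to which we assign degree 0;
- for each piece, each residue $r$ modulo $q$ and each $d\ge0$, the vector of degree $d$ equal to $p^dm^d$ at the non-extra positions $r+qm$ of that piece, and to zero elsewhere.

Then $C=\sum c_{\alpha\beta}(\nu)\,e_\alpha e_\beta^{T}$, where $\|c_{\alpha\beta}\|=O(p^{-d_\alpha-d_\beta})$. As in (R3), $G_{\beta\gamma}=e_\beta^Te_\gamma$ is a polynomial in $\nu$ of norm at most $p(d_\beta+d_\gamma+1)p^{-d_\beta-d_\gamma}$. So the entries of the infinite matrix $cG$ tend to zero in norm.

The sum of the principal minors of $cG$ therefore converges in the Banach algebra of series in $\nu$. It equals $\det(1+C)$, as one sees by applying $\det(1+XY)=\det(1+YX)$ to finite truncations and passing to the limit. $\square$

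**Remark 1.2.** We will also need a two-colored version. Suppose $n'$ is even, and the rows and columns are colored black and white, alternately along each piece. Suppose $S$ has no entries joining different colors, and its black part is square. Suppose finally that each multiplier in the reduction is an even or an odd series, of the parity that keeps the colors apart. (Dividing by an odd unit interchanges the colors along a piece.)

Then every matrix in the above proof restricts to the black indices, and the black part of $Z^{-k}T(1/\psi)$ has determinant $\pm\psi_0^{-n'/2}$. The same proof gives $\det S_{\rm black}=c(n)^{n'/2}g(n)$, with $g$ regular.

## 2. Linear families of regions

We identify a finite set of sites $R\subset\mathbb Z^2$ with the subgraph it induces. Let $\mathrm M(R)$ be its number of perfect matchings. Let $\mathrm M_z(R)$ be the weighted count in which each horizontal edge has weight $z$, and let $\mathrm P(R;\lambda)$ be the characteristic polynomial of $R$.

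A *linear family* is a sequence of finite sets $R_N$ given by a fixed Boolean combination of half-planes
$$\{(a,b):a\le\alpha N+\beta\},\qquad\{(a,b):b\le\alpha N+\beta\},\qquad\alpha,\beta\in\mathbb Q.$$
Examples are the graphs $H_N$ and the dilates of any polyomino. Deleting finitely many sites at positions affine in $N$ from a linear family gives another linear family.

**Theorem 2.1.** *Let $(R_N)$ be a linear family, and let $p$ and $D_N$ be as in one of the following cases:*

- (A) *$p=2$ and $D_N=\mathrm M(R_N)$;*
- (B) *$D_N=\mathrm M_z(R_N)$, where $z$ is an integer and $p$ is an odd prime dividing $1+z^2$;*
- (C) *$D_N=\mathrm P(R_N;\lambda)$, where $\lambda$ is a nonzero integer divisible by $p$, and by $4$ if $p=2$.*

*Then there is a finite set $\Sigma\subset\mathbb Q$ with the following property. Every arithmetic progression whose closure in $\mathbb Z_p$ misses $\Sigma$ is a finite union of progressions $r+q\mathbb Z$, on each of which*
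$$D_{r+qm}=p^{am}f(m)\quad\text{for all large } m.\tag{2.1}$$
*Here $a\ge0$ is an integer, and $f$ is a power series over $\mathbb Q_p$ whose coefficients tend to zero.*

The exponent $a$ and the set $\Sigma$ are determined in Section 3. The proof follows the next corollary.

**Corollary 2.2.** *On each progression in (2.1), the numbers $p^{-am}D_{r+qm}$ are eventually periodic modulo every power of $p$. Either they eventually vanish, or there are finitely many $\zeta_j\in\mathbb Z_p$ such that, for large $m$,*
$$v_p(D_{r+qm})=am+\sum_jv_p(m-\zeta_j)+O(1).$$
*With $p=2$, the theorem and these conclusions also hold for the number of spanning trees of any connected subgraph of the square lattice whose bounded faces are unit squares forming a linear family.*

*Proof.* The function $f$ is uniformly continuous on $\mathbb Z_p$. If it is not identically zero, it has finitely many zeros there, by Strassmann's theorem. For the last statement, the number of spanning trees equals $\mathrm P(R_N;4)$, where $R_N$ is the set of bounded faces [4, Theorem 2.2]. $\square$

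*Proof of Theorem 2.1.* Choose $q_0$ so that, for $N=r+q_0n$, all lines bounding $R_N$ have coordinates $An+B$, with $A$ an even integer and $B$ an integer. It suffices to treat one value of $r$, with $n$ even and large. Color the sites in chessboard fashion. The difference between the sizes of the color classes does not depend on $n$. In cases (A) and (B) we may assume it is zero, since otherwise $D_N=0$.

Write $\doteq$ for equality up to a factor $i^{e(n)}$, where $e$ is an integer-valued polynomial. Such a factor is periodic. Every reordering below rearranges the sites, or the sites of one color, of boundedly many boxes read row by row. Its number of inversions is a polynomial in $n$, so it only contributes such a factor.

For a function $u$ on $R_N$, let $u_j$ be its restriction to row $j$. Let $W$ be the adjacency matrix of the horizontal edges. Set
$$\mu(t)=it,\qquad\mu(t)=\gamma t,\qquad\mu(t)=t-\lambda$$
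in cases (A), (B), (C) respectively. In case (B) we have $i\in\mathbb Z_p$, and $\gamma=\pm iz$ is chosen so that $\gamma\equiv1\pmod p$. By Lemma 2.3 below, $D_N$ agrees in the sense of $\doteq$ with the determinant of the system
$$\epsilon u_{j+1}+\epsilon u_{j-1}=\mu(W)u_j,\tag{2.2}$$
restricted in cases (A) and (B) to the black unknowns. Each $\epsilon$ is a sign attached to the vertical edge used. It equals $+1$ between rows with the same cross-section.

Cut $R_N$ horizontally wherever its cross-section changes. This gives boundedly many rectangles. In a rectangle of height $h$, number the rows $1,\dots,h$, and adjoin two auxiliary rows $u_0$ and $u_{h+1}$. The system becomes
$$u_{j+1}+u_{j-1}=\mu(W)u_j,\qquad1\le j\le h,\tag{2.3}$$
together with *bottom* and *top* equations. These say that each entry of $u_0$ or $u_{h+1}$ equals $\epsilon$ times the value of $u$ at that position, or zero if the position is outside $R_N$.

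Use (2.3) to eliminate $u_2,\dots,u_{h+1}$ in every rectangle. The pivots are identity matrices. What remains is a square matrix $S$, whose rows are the bottom and top equations and whose columns are the entries of $u_0$ and $u_1$. Thus $D_N\doteq\det S$ in case (C), and $D_N\doteq\det S_{\rm black}$ in the other two cases.

Fix an integer $w_0$ exceeding all the offsets $B$ by at least 2 in ordinary absolute value. The intervals
$$I_k=[kn+w_0,\ (k+1)n-w_0)$$
have even length $n'=n-2w_0$. Orient $I_k$ from left to right if $k$ is even, and from right to left if $k$ is odd. The rows and columns of $S$ lying over these intervals form our pieces. The boundedly many others are extra.

Lemma 2.4 below provides a unit $y=\kappa xs$ with
$$y+y^{-1}=\mu(x+x^{-1}),$$
where $\kappa=-i$ in case (A) and $\kappa=1$ otherwise. It also shows that $y-y^{-1}$ is a unit. On each piece we change the unknowns of the symbol to
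$$u^+=u_1-y^{-1}u_0,\qquad u^-=u_1-yu_0.$$
This is a product of operations allowed in Lemma 1.1. By Lemma 2.5 below, $S$ has a symbol, and in it
$$u_{h+j}=\frac{y^j\tau u^+-y^{-j}\tau^{-1}u^-}{y-y^{-1}}\quad(j=0,1),\qquad\tau=(\kappa s)^h\,\Pi.\tag{2.4}$$
Here $\Pi$ is a monomial matrix, indexed by the pieces of the rectangle, whose nonzero entries have the form $\pm x^b$.

After allowed row operations, the equations over a piece therefore read as follows.

- Where a rectangle $\sigma$ rests on a rectangle $\sigma'$: $\ u^+_\sigma=\epsilon\,\tau_{\sigma'}u^+_{\sigma'}$ and $u^-_\sigma=\epsilon\,\tau_{\sigma'}^{-1}u^-_{\sigma'}$.
- On a bottom boundary of $R_N$: $\ u^+=u^-$.
- On a top boundary of $R_N$: $\ \tau^{-1}u^-=y^2\tau u^+$.

Each equation relates two unknowns with unit coefficients. Each unknown occurs once at the bottom and once at the top of its rectangle. So the system splits into cycles.

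Traverse a cycle by following the $u^+$'s upward and the $u^-$'s downward. Crossing a rectangle contributes a factor $\pm x^b(\kappa s)^h$, and turning at a top boundary contributes $x^2(\kappa s)^2$. Gaussian elimination therefore reduces the cycle to a diagonal matrix with entries $1,\dots,1$ and
$$1-\varepsilon x^ds^L.\tag{2.5}$$
Here $\varepsilon=\pm1$ and $d\in\mathbb Z$ are constants. The total ascent equals the total descent, so $L/2$ is a positive affine function of $n$ with integer coefficients.

Let $\Sigma$ consist of the rational values of $N$ at which $L$ vanishes, for the cycles with $d=0$ and $\varepsilon=1$, over all the finitely many $r$. Restrict $n$ to a progression on which $N$ is $p$-adically bounded away from $\Sigma$. By Lemma 2.4, all the series (2.5) are then units.

Lemma 1.1 now gives $D_N=c(n)^{n'}g(n)$ in case (C). In cases (A) and (B) the series $y$ is odd, so the reduction respects the colors, and Remark 1.2 gives $D_N=c(n)^{n'/2}g(n)$. By Lemma 2.4 and (R1), on each of finitely many subprogressions $c$ is a fixed nonnegative integral power of $p$ times a regular function of absolute value 1. By (R2) we obtain (2.1), with $f$ a series over $F$. Since $f$ takes rational values at infinitely many integers, its coefficients lie in $\mathbb Q_p$. $\square$

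We now prove the three lemmas used above.

**Lemma 2.3.** *One can choose signs $\epsilon$ so that $D_N$ agrees, in the sense of $\doteq$, with the determinant of (2.2), or of its black part in cases (A) and (B). The signs are independent of $n$, constant along each run of adjacent vertical edges, and equal to $+1$ between rows with the same cross-section.*

*Proof.* In case (C) take all signs $+1$, and conjugate $\lambda$ minus the adjacency matrix by the diagonal matrix with entry $(-1)^j$ on row $j$.

The other two cases are a form of Kasteleyn's theorem; we take $z=1$ in case (A). Order the sites row by row, reading even rows from left to right and odd rows from right to left. Draw a matching as a chord diagram. Horizontal edges join consecutive sites. Two vertical edges can cross only if one starts in an even row and the other in an odd row.

The number of chords crossing a given chord has the parity of the number of sites inside it. For an edge from an even row $j$ to row $j+1$, these are the sites to its right in the two rows. Let $\epsilon$ be $-1$ to the power of their number, and let $\epsilon=1$ for the other vertical edges. These signs have the stated properties, and their product over a matching is its sign in the Pfaffian. So $\mathrm M_z(R_N)$ is the Pfaffian of the antisymmetric operator
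$$f\mapsto(-1)^jz\,[f(a+1,j)-f(a-1,j)]+\epsilon f(a,j+1)-\epsilon f(a,j-1).$$
After a reordering, this Pfaffian is the determinant of the block with black columns. Substituting $f(a,j)=(\pm i)^a(-1)^{j(j-1)/2}u(a,j)$ and scaling the rows by powers of $i$ turns the operator into (2.2). $\square$

Define $\varpi=4$, $\ \varpi=2(1-\gamma)$ and $\varpi=2\lambda$ in cases (A), (B) and (C) respectively.

**Lemma 2.4.** *There is a power series $s$, even in cases (A) and (B), such that $y=\kappa xs$ satisfies $y+y^{-1}=\mu(x+x^{-1})$ and the following hold.*

(i) *The series $y$, $\ y-y^{-1}$ and $s^{An+B}$ with $A$ even are units whose leading coefficients have absolute value 1.*

(ii) *Let $L/2$ be an affine function of $n$ with integer coefficients. If $d=0$ and $\varepsilon=1$, assume that $L$ is bounded away from zero. Then $1-\varepsilon x^ds^L$ is a unit, and its leading coefficient has absolute value*
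$$1\ \text{ if } d\ne0,\qquad|2|\ \text{ if } d=0,\ \varepsilon=-1,\qquad|\varpi L/2|\ \text{ if } d=0,\ \varepsilon=1.$$

*Proof.* Let $\Lambda^\circ$ be the set of sums $\sum_{k\ge0}p^kF_k$ of the following kind. Each $F_k$ is a polynomial over $\mathbb Z_p$, of degree $O(k+1)$, in $n$ and in the fractions $x^b/(1-x^q)$, $0\le b\le q$, for one fixed $q$. This is a ring, and each element of $1+p\Lambda^\circ$ is invertible in it, by the geometric series.

We claim that $\Lambda^\circ\subset\Lambda$. Consider a monomial of degree $D$ in the fractions. Its coefficient of $x^{r+ql}$, for $r+ql\ge1$, is an integer-valued polynomial in $l$ of degree less than $D$. Such a polynomial is an integer combination of the binomials $\binom le$ with $e<D$.

Substitute $l=l_0+p^Km$. Among the $e$ linear factors in the numerator of $\binom le$, at least $\lfloor e/p^k\rfloor$ are divisible by $p^k$, for each $k\le K$. So the resulting polynomial in $m$ has norm at most $p^{e/p^K}$. For large $K$ this growth is outweighed by the factors $p^k$ in $\sum p^kF_k$, and the claim follows. Thus all elements of $1+p\Lambda^\circ$ are units with leading coefficient of absolute value 1.

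Put $X=x^2/(1-x^2)$. In cases (B) and (C) the equation for $y$ is
$$(s-1)(1-x^2s)=\pi g s,$$
with $(\pi,g)=(1-\gamma,\,1+x^2)$ and $(\pi,g)=(\lambda,\,x)$ respectively. Set $G=g/(1-x^2)$ and $s=1+\pi Ge$. The equation becomes
$$e=1+\pi Ge+\pi XGe^2,$$
and iteration gives a solution $e\in1+p\Lambda^\circ$.

In case (A) the equation is $1-s=x^2s(1+s)$. With $s=1-2Xe$ it becomes
$$e=1-4Xe+2X^2e^2,$$
which again has a solution $e\in1+2\Lambda^\circ$. In this case $1-s^2=(1-s)^2/(x^2s)$.

So in all three cases $s\in1+p\Lambda^\circ$ and $s^2=1+\varpi\theta$. Here $\theta$ is an element of $1+p\Lambda^\circ$ multiplied by $G$, or in case (A) by $-x^2/(1-x^2)^2$. Hence $\theta$ lies in $\Lambda^\circ$, and it is a unit with leading coefficient of absolute value 1.

We have $p\mid\varpi$, and $4\mid\varpi$ if $p=2$. Therefore $v_p(\varpi^{k-1}/k!)\ge(k-1)/2$ for $k\geq 1$. The binomial series then gives
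$$s^L-1\in\frac{\varpi L}{2}\,\theta\,(1+p\Lambda^\circ).\tag{2.6}$$
This proves the statement about $s^{An+B}$. By (R1) it also proves the third case of (ii). The other two cases follow from (2.6) and
$$1+s^L=2\Big(1+\frac{s^L-1}{2}\Big),\qquad 1-\varepsilon x^ds^L=(1-\varepsilon x^d)\Big(1-\frac{\varepsilon x^d}{1-\varepsilon x^d}(s^L-1)\Big).$$
Finally, $y-y^{-1}=-y^{-1}(1-\kappa^2x^2s^2)$ is covered by the first case of (ii). $\square$

Define polynomials $U_k$ by $U_{k-1}(y+y^{-1})=(y^k-y^{-k})/(y-y^{-1})$.

**Lemma 2.5.** *The matrix $S$ has a symbol, and (2.4) holds.*

*Proof.* Only the blocks expressing $u_h$ and $u_{h+1}$ in terms of $u_0$ and $u_1$ need attention. A rectangle of bounded width has only extra indices. Its blocks come from the $h$-th power of a fixed matrix over $\mathcal O$ of determinant 1, so they are regular by (R2).

Now take a rectangle of growing width and of height $h=An+B$. Extend each row to $\mathbb Z$ by odd reflection in the two columns just outside the rectangle. Then $W$ acts as convolution with $x+x^{-1}$, and (2.3) gives
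$$u_j=U_{j-1}(\mu)u_1-U_{j-2}(\mu)u_0=\frac{y^ju^+-y^{-j}u^-}{y-y^{-1}}.$$
For $j=h$ and $j=h+1$, Lemma 2.4(i) shows that each of the Laurent polynomials $U_{j-1}(\mu)$ and $U_{j-2}(\mu)$ has the form $x^{An}\alpha+x^{-An}\beta$, with $\alpha,\beta\in\Lambda$. So the $(a,b)$ entry of the corresponding block is a signed sum of terms
$$\alpha_{a-b'-An}+\beta_{a-b'+An},$$
where $b'$ runs over boundedly many mirror images of $b$.

Reflection in a column $A'n+B'$ takes $I_k$ to a bounded translate of $I_{2A'-1-k}$, and it respects the orientations. Let $a$ run over $I_k$. Passing to a mirror image, we may assume that $k$ is even. Let $b'$ run over a bounded translate of $I_{k'}$.

If $k'\ne k-A$, then apart from boundedly many corner entries, the subscript of $\alpha$ is either always greater than $w$ or always less than $-w$. So this contribution is smooth. If $k'=k-A$, then $k'$ is even and the two orientations agree. The contribution is then a Toeplitz matrix whose symbol is $\alpha$ times a signed power of $x$.

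The same argument applies to $\beta$, with $k'=k+A$. It also shows that the extra rows and columns are smooth. Modulo the period of the extension, each piece has exactly one image with even index. Hence the shifts by $h$ and by $-h$ induce mutually inverse monomial matrices $\Pi$ and $\Pi^{-1}$ on the pieces. This is (2.4). $\square$

## 3. The exponent

Let a ball move diagonally through $R_N$, reflecting in the first rows and columns outside it. The matrix $\Pi$ in (2.4) describes the passage of the ball through one rectangle. So each cycle in the proof of Theorem 2.1 is a *band* of $n+O(1)$ parallel trajectories. After $L$ steps these return to their starting piece, displaced by $d$ sites. Call the band *closed* if $d=0$.

The ball returns with its original horizontal direction. It therefore meets an even number of vertical walls, and the signs of these reflections cancel. So in (2.5) we have $\varepsilon=\kappa^L\eta$, where $\eta$ is the product of the signs $\epsilon$ that the ball crosses. The signs multiply to $+1$ around every unit square, so $\eta=1$ for regions without holes.

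**Proposition 3.1.** *Give each closed band the following weight.*

- *In case (A): $1$ if $(-1)^{L/2}\eta=-1$, and $v_2(2L)$ otherwise.*
- *In case (B): $0$ if $\eta=-1$, and $v_p((1+z^2)L)$ otherwise.*
- *In case (C): $v_p(\lambda L)$.*

*Let $\omega$ be the total weight. Then the power of $p$ in (2.1) is, up to a constant factor, $p^{\omega n/2}$ in cases (A) and (B), and $p^{\omega n}$ in case (C). The set $\Sigma$ consists of the zeros of those lengths $L$ that appear in the weights.*

*Proof.* By Lemma 2.4, $v_p(c(n))=\omega$. $\square$

Thus every closed trajectory in a band contributes its weight to the exponent, and for matchings only the trajectories on black sites count.

**Corollary 3.2.** *There is a locally analytic function $f:\mathbb Z_2\to\mathbb Q_2$ such that*
$$\mathrm M(H_N)=2^Nf(N)$$
*for all large $N$.*

*Proof.* Take $N=r+2n$. The trajectories are the rectangles inscribed in the square, and they form four closed bands with $L=4(N+1)$. Between rows 0 and 1, the signs of Lemma 2.3 are $-1$ to the left of the hole and $+1$ to its right. Each trajectory surrounds the hole, so $\eta=-1$. Hence $\omega=4$, $\Sigma$ is empty, and the power of 2 is $2^{2n}$.

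When $p=2$, the only sources of odd factors in the moduli used in the proof are $q_0$, bands that are not closed, and rectangles of bounded width. None of these contributes here. So $f$ is given by a convergent power series on each residue class modulo a power of 2. $\square$

**Corollary 3.3.** *Let $R_N$ be the set of lattice points in the interior of the $N$-fold dilate of a simply connected polyomino. There are a rational number $\alpha$ and a locally analytic function $f$ on $\mathbb Z_2^\times$ such that*
$$\mathrm M(R_N)=2^{\alpha(N-1)}f(N)$$
*for all large odd $N$. The same holds for $\mathrm P(R_N;4)$.*

*Proof.* All mirrors have coordinates divisible by $N$. So in every band both $L$ and $d$ are multiples of $2N$. Since $d$ is bounded, $d=0$. The bands are dilates of the bands of the polyomino, and $L=\ell N$ with $\ell$ constant. Hence $\Sigma\subset\{0\}$, and the weights are the same for all odd $N$. As in the previous proof, all moduli are powers of 2. $\square$

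For the L-tromino there are $N+O(1)$ closed trajectories, all of length $6N$. So $\alpha=1/2$ for its perfect matchings.

**Remark 3.4.** The weights can be compared with classical values. For odd $N$, the $(N-1)\times(2N-1)$ rectangle has $L=4N$, so the exponent for its matchings has slope $3/2$. The counts for $N=3$ and $N=5$ are $2^3$ and $2^6\cdot99$.

For spanning trees of the $N\times N$ grid we have $L=2N$, and the slope is $3+v_2(N)$. The counts for $N=3$ and $N=5$ are $2^6\cdot3$ and $2^{12}\cdot136125$. This slope is unbounded as $N$ tends to 0 in $\mathbb Z_2$, which is why the exceptional set $\Sigma$ appears in Theorem 2.1.

## 4. Odd squares with a central unit hole

For $H_N$ the elimination of Section 2 can be carried out in closed form. Let $V_k=U_k-U_{k-2}$, so that $V_k(x+x^{-1})=x^k+x^{-k}$. Put
$$t_j=2\cos\frac{j\pi}{2N+2},\qquad1\le j\le2N+1.$$
Absolute values in this section are the ordinary ones.

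**Theorem 4.1.** *We have*
$$\mathrm M(H_N)=\Bigg|\sum_{J}\frac{\prod_{j\in J}V_{N+1}(it_j)\ \prod_{k\notin J}U_N(it_k)}{\prod_{j\in J,\ k\notin J}|t_j-t_k|}\Bigg|,\tag{4.1}$$
*where $J$ runs over the $N$-element subsets of $\{1,\dots,2N+1\}$.*

*Proof.* The determinant of the full system (2.2) has absolute value $\mathrm M(H_N)^2$. The system commutes with the reflection in the horizontal axis, combined with negation on the left half of that axis. As in [4, Lemma 1.1], it splits into two blocks, which are mirror images of each other up to signs.

One block has as unknowns the rows $u_1,\dots,u_N$ and the entries of $u_0$ in the columns $a<0$. Its equation on the axis is $2u_1=iWu_0$. From now on let $W$ denote the adjacency matrix of the path on $[-N,N]$.

Eliminating from the top row $v=u_N$ gives $u_j=U_{N-j}(iW)v$. Since $tU_N-2U_{N-1}=V_{N+1}$, two sets of conditions remain:

- $V_{N+1}(iW)v$ vanishes in the columns $a<0$;
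- $U_N(iW)v$ vanishes in the columns $a\ge0$.

So $\mathrm M(H_N)$ is the absolute value of the determinant of these $2N+1$ conditions.

Identify $\mathbb Z^{2N+1}$ with $\mathbb Z[t]/(U_{2N+1})$ by applying polynomials in $W$ to the first basis vector. The first $N$ basis vectors span the polynomials of degree less than $N$. The last $N+1$ span $U_{2N}$ times the polynomials of degree at most $N$. Hence $\mathrm M(H_N)$ is the absolute value of the determinant of
$$(f,g)\mapsto f\,V_{N+1}(it)+U_{2N}(t)\,g\,U_N(it)\pmod{U_{2N+1}},\tag{4.2}$$
where $\deg f<N$ and $\deg g\le N$.

Evaluate at the roots $t_j$ of $U_{2N+1}$, where $U_{2N}(t_j)=(-1)^{j-1}$. This multiplies the determinant by the Vandermonde determinant of the $t_j$. Now take the Laplace expansion along the first $N$ columns. Its signs cancel the factors $(-1)^{j-1}$, and we obtain (4.1). $\square$

For $N=1$ and $N=2$, formula (4.1) gives 2 and 196, in agreement with [4].

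**Corollary 4.2.** *For every odd prime $p$ we have $\mathrm M(H_{p-1})\equiv\pm1\pmod p$.*

*Proof.* Take $N=p-1$ in (4.2), and write $U_{2N+1}=U_NV_{N+1}$. Passing to the pair of residues modulo these two factors multiplies the determinant by their resultant. This resultant is $\pm2^N$, because $V_{N+1}=\pm2$ at the roots of $U_N$. Also, $U_{2N}$ is congruent to $1$ modulo $V_{N+1}$.

Modulo $p$ we have $V_p\equiv t^p$ and $U_{p-1}\equiv(t^2-4)^{(p-1)/2}$. So $V_p(it)$ vanishes modulo $p$ and $V_p(t)$, and the map becomes block triangular. Up to sign, its diagonal blocks have as determinants the resultant of $t^p$ with $(t^2+4)^{(p-1)/2}$, and the resultant of $(t^2-4)^{(p-1)/2}$ with $(it)^p$. Each equals $\pm2^{p(p-1)}\equiv\pm1$. Since $2^N\equiv1$, the claim follows. $\square$

## 5. Some open problems

Theorem 2.1 applies only beyond a threshold, which we have not made explicit. Cohn's theorem holds for all $N$, and it includes a functional equation. The residues listed in the Introduction are consistent with Corollary 3.2 holding for all $N\ge0$, with $f(-2-N)=f(N)$. We have proved neither statement. Is there a reciprocity law of this kind for every polyomino?

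Our regions have only horizontal and vertical sides. Diagonal sides run parallel to the billiard trajectories, and the Aztec diamond shows that the power of 2 can then be quadratic in $N$. It is natural to ask whether the remaining factor is still analytic.

For $p\le13$, the table in [4] gives the sign $+1$ in Corollary 4.2. Is this always so? More generally, is $\mathrm M(H_{pN-1})\equiv\mathrm M(H_{N-1})\pmod p$ for all $N$ and all odd primes $p$?

Finally, the sum (4.1) has exponentially many terms. It does not settle Ciucu's question [4] of whether $\mathrm M(H_N)$ is a sum of a small number of products.
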